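\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Prob}{\mathcal P}
\newcommand{\Mom}{\mathcal M}
\newcommand{\LOT}{\mathrm{LOT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\KME}{\mathrm{KME}}
\newcommand{\MMD}{\mathrm{MMD}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\title[Bi-H\"older embeddings of Wasserstein spaces under moment bounds]{Bi-H\"older embeddings of Wasserstein spaces under moment bounds: an elementary proof}
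\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Letrouit and M\'erigot proved that the linearized optimal transport, sliced-Wasserstein and energy kernel embeddings are bi-H\"older for $W_p$ under a bound on a moment of order $q>p$, and gave counterexamples at $q=p$. We give a short proof of their theorem, based on Kantorovich duality and basic Fourier analysis. It uses no earlier stability theorem for transport maps: one translation argument treats every $p>1$. All exponents are at least as good as the original ones. For transport maps, the exponent is sharp when $p=2$ and independent of the dimension for all $p$.
\end{abstract}

\maketitle

\section{Introduction}

A common way to compute with probability measures is to map them into a linear space, and one then wants to know how much the Wasserstein distance $W_p$ is distorted. Andoni, Naor and Neiman \cite{ann} showed that for $p>1$ and $d\ge3$, no map from the whole space $(\Prob_p(\R^d),W_p)$ to a Banach space of non-trivial type is a bi-H\"older embedding. Letrouit and M\'erigot \cite{lm} showed that the obstruction disappears on the sets
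\[
\Mom_{q,R}=\Big\{\mu\in\Prob(\R^d)\ \Big|\ \int|x|^q\dd\mu(x)\le R^q\Big\},\qquad q>p.
\]
Their main result \cite[Theorem 1.3]{lm} concerns three standard embeddings, whose definitions are recalled below.

\begin{theorem}[Letrouit, M\'erigot]\label{t:main}
Let $p>1$, $\beta\in(0,1)$ and $R>0$.
\begin{enumerate}
\item[(i)] If $q>p$, each of $\Phi^\LOT_{p,\rho}$, $\Phi^\SW_p$ and $\Phi^\KME_\beta$ is bi-H\"older from $(\Mom_{q,R},W_p)$ onto its image.
\item[(ii)] On $(\Mom_{p,R},W_p)$, bi-uniform continuity fails for $\Phi^\LOT_{p,\rho}$ if $d\geq2$, for $\Phi^\SW_p$ if $d\ge2$ and $p$ is an integer, and for $\Phi^\KME_\beta$ in every dimension.
\end{enumerate}
\end{theorem}

The condition $d\ge2$ is needed, since the first two maps are isometries when $d=1$.

The purpose of this note is to give a simpler proof of Theorem \ref{t:main} and of its quantitative forms. The proof in \cite{lm} rests on M\'erigot's stability theorem \cite{merigot}, on the stability theorem of Mischler and Trevisan \cite{mt} (whose proof has to be revisited to track constants), on an interior $L^\infty$ bound for optimal maps, on Radon inversion, and on estimates of Modeste and Dombry \cite{md}. None of these is used here. From optimal transport we need only the existence and uniqueness of optimal maps, duality, and the formulas for $W_p$ on the line. The main simplification is Lemma \ref{l:translation}, which replaces the first three ingredients.

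Constants $C$ may depend on $d,p,q,R,\beta,\rho$, but never on the measures being compared. We shall use the standard inequality
\begin{equation}\label{e:interp}
\forall \mu,\nu\in\Mom_{q,R},\ \forall s\in[1,q),\qquad W_1(\mu,\nu)\le W_s(\mu,\nu)\le C\,W_1(\mu,\nu)^{\frac{q-s}{s(q-1)}}.
\end{equation}
To prove it, take a $W_1$-optimal coupling $(X,Y)$ and interpolate $\|X-Y\|_{L^s}$ between $\|X-Y\|_{L^1}$ and $\|X-Y\|_{L^q}\le2R$. All the distances below are bounded on $\Mom_{q,R}$, so a larger H\"older exponent gives a stronger statement.

We now take the embeddings in turn. The three theorems below give part (i) of Theorem~\ref{t:main}, and the three propositions give part (ii).

\subsection{The linearized optimal transport embedding}
As in \cite{lm}, we fix a probability measure $\rho$ with compact convex support $\Omega\subset\R^d$, whose density on $\Omega$ lies between two positive constants. For $p>1$ and $\mu\in\Prob_p(\R^d)$, the optimal plan from $\rho$ to $\mu$ for the cost $|x-y|^p$ is unique and given by a map $T_\mu$ \cite{gm}. One sets $\Phi^\LOT_{p,\rho}(\mu)=T_\mu\in L^p(\rho,\R^d)$.

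\begin{theorem}\label{t:lot}
Let $1<p<q$, and put $\gamma=\min(1,p-1)$ and $r=\max(1,p-1)$. For all $\mu,\nu\in\Mom_{q,R}$,
\[
W_p(\mu,\nu)\le\|T_\mu-T_\nu\|_{L^p(\rho)}\le C\,W_r(\mu,\nu)^\alpha,\qquad \alpha=\frac{q-p}{p\,(q-p+1+q/\gamma)}.
\]
\end{theorem}

Note that $W_r\le W_p$. For $p=2$ we have $r=1$ and $\alpha=\frac14-\frac3{4(2q-1)}$, which is the sharp estimate \cite[Theorem 1.4]{lm}. For general $p$, inequality \eqref{e:interp} bounds $W_r$ by a power of $W_1$. This gives \cite[Theorem 1.5]{lm} with an exponent that does not depend on $d$, as was anticipated in \cite[Remark 2.1]{lm}.

\begin{proposition}\label{p:lot}
Let $d\ge2$ and $R>0$.
\begin{enumerate}
\item[(i)] For $p>1$ and $\e>0$, there are $\mu,\nu\in\Mom_{p,R}$ with $W_p(\mu,\nu)\le\e$ and $\|T_\mu-T_\nu\|_{L^p(\rho)}\geq R$.
\item[(ii)] If $p=2$ and $\rho$ is uniform on $[0,1]^d$, the exponent in Theorem \ref{t:lot} cannot be increased.
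\end{enumerate}
\end{proposition}

Both examples turn a light and distant atom by a small angle. This idea comes from \cite{lm}, where (i) is proved for the uniform measure on a disk.

The arguments closest to our proof of Theorem \ref{t:lot} concern $p=2$, and they allow more general sources. M\'erigot \cite{merigot} and Ford \cite{ford} combine the Fenchel--Young gap with bounds on the average oscillation of a subdifferential over small balls, which originate in \cite{cdm}. For $p=2$, the four-point inequality of Lemma \ref{l:gap} appears in \cite{ford}; see also \cite{carlier}. Wang and Wang \cite{ww} use Moreau--Yosida regularization and obtain the above exponent, in terms of $W_2$, under a moment bound. Working along lines is already a feature of \cite{dm}. Our point is that if one looks at a single component of the gradient, and translates in the same direction, the oscillation term telescopes. One can then truncate a scalar function, and the potentials need no regularization.

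\subsection{The sliced-Wasserstein embedding}
For $\theta\in\Sph^{d-1}$, let $\mu_\theta$ be the image of $\mu$ under $x\mapsto\sca x\theta$, and let $Q_{\mu_\theta}$ be its quantile function. The embedding $\Phi^\SW_p(\mu)(\theta,s)=Q_{\mu_\theta}(s)$ takes values in $L^p(\Sph^{d-1}\times[0,1])$, where the sphere carries its uniform probability measure $\mathrm d\theta$. It induces the distance
\[
SW_p(\mu,\nu)=\|\Phi^\SW_p(\mu)-\Phi^\SW_p(\nu)\|_{L^p}=\Big(\int_{\Sph^{d-1}}W_p(\mu_\theta,\nu_\theta)^p\dd\theta\Big)^{1/p}.
\]

\begin{theorem}\label{t:sw}
Let $1\le p<q$. For all $\mu,\nu\in\Mom_{q,R}$,
\[
SW_1(\mu,\nu)\le SW_p(\mu,\nu)\le W_p(\mu,\nu)\le C\,SW_1(\mu,\nu)^{\frac{q-p}{p(dq-1)}}.
\]
\end{theorem}

This contains \cite[Theorems 1.8 and 1.9]{lm}. The exponent is the same in odd dimensions and better in even ones. Like \cite{lm}, we truncate a test function, following Bobkov and G\"otze \cite{bg}, and write its mollification as an average of ridge functions, following Carlier, Figalli, M\'erigot and Wang \cite{cfmw}. It suffices to decompose the Gaussian. The $H^1$ argument which makes the parity of $d$ irrelevant is also used by Zighem \cite[Lemma 3.4]{zighem}, who finds the sharp exponents for measures on a ball.

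\begin{proposition}\label{p:sw}
Let $d\ge2$, $R>0$, and let $p\ge1$ be an integer. For every $n\ge2$ there are $\mu_n,\nu_n$ with $p$-th moment $R^p$ such that
\[
W_p(\mu_n,\nu_n)\ge R\sin\frac{\pi}{p+2},\qquad SW_p(\mu_n,\nu_n)\le\frac{8R}{(1+\log n)^{1/p}}.
\]
\end{proposition}

We keep from \cite{lm} the use of a truncated power law for the radius. For the direction we take two interlaced regular polygons, which makes the lower bound immediate. The special role of integer exponents is familiar from Kesten's counterexample in the theory of regular variation \cite{hl}.

\subsection{The kernel mean embedding}
For $\beta\in(0,1)$, let $\mathcal H_\beta$ be the reproducing kernel Hilbert space of $\kappa_\beta(x,y)=|x|^{2\beta}+|y|^{2\beta}-|x-y|^{2\beta}$. For $\mu,\nu\in\Prob_1(\R^d)$, set
\[
\Phi^\KME_\beta(\mu)=\int\kappa_\beta(x,\cdot)\dd\mu(x),\qquad \MMD_\beta(\mu,\nu)=\|\Phi^\KME_\beta(\mu)-\Phi^\KME_\beta(\nu)\|_{\mathcal H_\beta}.
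\]

\begin{theorem}\label{t:kme}
One has $\MMD_\beta\le\sqrt2\,W_1^\beta$ on $\Prob_1(\R^d)$. If $1\le p<q$ and $\bar d=\max(d,2)$, then for all $\mu,\nu\in\Mom_{q,R}$,
\[
W_p(\mu,\nu)\le C\,\MMD_\beta(\mu,\nu)^\delta,\qquad\delta=\frac{q-p}{p\,\big(q\bar d/2+\beta(q-1)\big)}.
\]
\end{theorem}

In \cite[Theorem 1.11]{lm}, which is deduced from \cite{md}, the first exponent is $\beta/2$, and $\delta$ has $d+1$ in place of $\bar d/2$. The first inequality above is known, and so is the expression of $\MMD_\beta$ as a negative Sobolev norm; see for instance \cite{cffm}. We reprove both. The last example is essentially that of \cite[Proposition 1.12]{lm}.

\begin{proposition}\label{p:kme}
Let $p\ge1$ and $R>0$. There are $\mu_n\in\Mom_{p,R}$ with $W_p(\mu_n,\delta_0)=R$ and $\MMD_\beta(\mu_n,\delta_0)\to0$.
\end{proposition}

\section{Proofs for the linearized optimal transport embedding}

Write the cost as $c(x,y)=h(x-y)$ with $h(z)=|z|^p/p$, and let $J(z)=\nabla h(z)=|z|^{p-2}z$. We need two elementary inequalities, valid for all $z,z',v\in\R^d$:
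\begin{align}
|J(z+v)-J(z)|&\le C|v|^\gamma(|z|+|v|)^{r-1},\label{e:J}\\
|z-z'|^p&\le C(|z|+|z'|)\,|J(z)-J(z')|.\label{e:Jinv}
\end{align}
The left side of \eqref{e:J} is at most $C|v||z|^{p-2}$ if $|z|>2|v|$, by the mean value theorem, and at most $C|v|^{p-1}$ otherwise. Both bounds imply \eqref{e:J}. In \eqref{e:Jinv} we may assume $|z|+|z'|=1$, by homogeneity. The inverse of $J$ is the analogous map for the conjugate exponent $p/(p-1)$, so by \eqref{e:J} it is $\frac1r$-H\"older on the unit ball. Hence $|z-z'|^p\le|z-z'|^r\le C|J(z)-J(z')|$.

\subsection{Proof of Theorem \ref{t:lot}}
Let $\mu_0,\mu_1\in\Mom_{q,R}$, and write $T_i=T_{\mu_i}$ and $W=W_r(\mu_0,\mu_1)$. On $\Omega$, the measure $\rho$ is comparable to the Lebesgue measure, and we pass freely from one to the other when integrating non-negative functions.

Kantorovich duality \cite[Theorem 5.10(iii)]{villani}, applied on $\Omega\times\R^d$, provides $\phi_i\in L^1(\rho)$ and $\psi_i\in L^1(\mu_i)$ such that
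\[
\psi_i(y)=\inf_{x\in\Omega}\big(c(x,y)-\phi_i(x)\big)\quad\text{for all }y\in\R^d,
\]
and such that the non-negative function $G_i(x,y)=c(x,y)-\phi_i(x)-\psi_i(y)$ vanishes at $(x,T_i(x))$ for a.e.\ $x\in\Omega$. Let $\Omega'\subset\Omega$ be a set of full measure on which this holds and $\phi_i$ is finite, for $i=0,1$.

The first lemma says that the two graphs are jointly $c$-monotone, up to an error which is small on average.

\begin{lemma}\label{l:gap}
There is a function $G\ge0$ with $\int_\Omega G\dd x\le CW$ such that, for all $x,x'\in\Omega'$, for $y\in\{T_0(x),T_1(x)\}$ and for $y'=T_1(x')$,
\begin{equation}\label{e:four}
c(x',y')-c(x,y')\le c(x',y)-c(x,y)+G(x).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:J}, the functions $y\mapsto h(y-x)-h(y)$, for $x\in\Omega$, have gradients bounded by $C(1+|y|)^{r-1}$. The resulting local Lipschitz bound passes to the infimum $\psi_i-h$. So $\psi_i$ is finite everywhere, and $u=\psi_0-\psi_1$ satisfies
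\[
|u(z)-u(z')|\le C|z-z'|\,(1+|z|+|z'|)^{r-1}.
\]
For $x\in\Omega'$, put
\[
G(x)=G_1(x,T_0(x))+G_0(x,T_1(x))=u(T_0(x))-u(T_1(x)).
\]
Then $\int G\dd\rho=\int u\dd(\mu_0-\mu_1)\le CW$, by H\"older's inequality for a $W_r$-optimal coupling. Finally, the potentials cancel in the identity
\[
c(x',y')-c(x,y')-c(x',y)+c(x,y)=G_1(x',y')-G_1(x,y')-G_1(x',y)+G_1(x,y).
\]
On the right we have $G_1(x',y')=0$, $G_1\ge0$ and $G_1(x,y)\le G(x)$, which gives \eqref{e:four}.
\end{proof}

Set $\xi_i(x)=J(x-T_i(x))$ and $A_S=\{x\in\Omega\mid |T_0(x)|\le S,\ |T_1(x)|\le S\}$.

\begin{lemma}\label{l:translation}
For all $S\ge1$ and $t\in(0,1]$,
\[
\int_{A_S}|\xi_1-\xi_0|\dd x\le C\Big(S^{p-1}t^\gamma+\frac Wt\Big).
\]
\end{lemma}

\begin{proof}
Fix a unit vector $e$ and let $f_i=\sca{\xi_i}e$. Let $w=(1+|T_0|+|T_1|)^{r-1}$ on $\Omega$ and $w=0$ elsewhere, so that $\int w\dd x\le C$. Suppose that $x$ and $x'=x+te$ belong to $\Omega'$, and take $y=T_i(x)$ and $y'=T_1(x')$. The mean value theorem and \eqref{e:J} give
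\[
\Big|\frac{c(x',y')-c(x,y')}t-f_1(x')\Big|\le Ct^\gamma w(x'),\qquad
\Big|\frac{c(x',y)-c(x,y)}t-f_i(x)\Big|\le Ct^\gamma w(x).
\]
Thus \eqref{e:four}, used for $i=0$ and $i=1$, yields
\begin{equation}\label{e:onesided}
f_1(x+te)\le\min\big(f_0(x),f_1(x)\big)+\eta(x),\qquad \eta(x):=\frac{G(x)}t+Ct^\gamma\big(w(x)+w(x+te)\big).
\end{equation}

Let $K=(S+\max_{x\in\Omega}|x|)^{p-1}$, so that $|f_i|\le K$ on $A_S$. Let $\tau(s)=\min((s+K)_+,2K)$, and define $g_i=\tau\circ f_i$ on $\Omega$ and $g_i=0$ elsewhere. Since $\tau$ is non-decreasing and $1$-Lipschitz, \eqref{e:onesided} remains true with $g_i$ in place of $f_i$. In that form it also holds when $x+te\notin\Omega$, because its left side is then zero. Therefore
\[
(g_1-g_0)_+(x)\le g_1(x)-g_1(x+te)+\eta(x)\qquad\text{for a.e.\ }x\in\Omega .
\]
When we integrate, the difference telescopes:
\[
\int_\Omega(g_1-g_0)_+\dd x\le\int_{\Omega\setminus(\Omega+te)}g_1\dd x+\int_\Omega\eta\dd x\le C\Big(Kt+\frac Wt+t^\gamma\Big).
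\]
Here we used $\Leb(\Omega\setminus(\Omega+te))\le Ct$: by convexity, each line parallel to $e$ meets this bounded set in length at most $t$. On $A_S$ we have $g_1-g_0=\sca{\xi_1-\xi_0}e$. Summing over $e=\pm e_1,\dots,\pm e_d$, and using $K\le CS^{p-1}$ and $t\le t^\gamma$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lot}]
The first inequality holds because $(T_0,T_1)_\#\rho$ couples $\mu_0$ and $\mu_1$. For the second, \eqref{e:Jinv} gives $|T_0-T_1|^p\le CS|\xi_0-\xi_1|$ on $A_S$, while $|T_0-T_1|^p\le2^p\sum_i|T_i|^p\one_{|T_i|>S}$ outside $A_S$. By Lemma \ref{l:translation},
\begin{equation}\label{e:master}
\|T_0-T_1\|^p_{L^p(\rho)}\le C\Big(S^pt^\gamma+\frac{SW}t+\sum_{i=0,1}\int_{|y|>S}|y|^p\dd\mu_i(y)\Big).
\end{equation}
The last sum is at most $2R^qS^{p-q}$. If $0<W\le1$, choose $S=W^{-1/(q-p+1+q/\gamma)}$ and $t=S^{-q/\gamma}$. Each of the three terms is then at most $CS^{p-q}=CW^{p\alpha}$. If $W=0$ the maps coincide, and if $W>1$ the bound $\|T_0-T_1\|_{L^p(\rho)}\le2R$ suffices.
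\end{proof}

\begin{remark}
For $p=2$ we have $r=1$, so \eqref{e:master} holds on all of $\Prob_2(\R^d)$ with $C=C(\rho,d)$. It implies
\[
\forall S>0,\qquad\|T_0-T_1\|^2_{L^2(\rho)}\le C\Big(S^{3/2}W_1(\mu_0,\mu_1)^{1/2}+\sum_{i=0,1}\int_{|y|>S}|y|^2\dd\mu_i(y)\Big),
\]
and hence the modulus of continuity on relatively compact sets of \cite[Theorem 1.7]{lm}. Indeed, dilating the targets reduces the claim to $S=1$. It is then trivial if $W>1$, and otherwise one takes $t=\sqrt W$.
\end{remark}

\subsection{Proof of Proposition \ref{p:lot}}
(i) The support function of $\Omega$ is differentiable almost everywhere. So for almost every unit vector $e$, the function $\sca\cdot e$ has a unique maximizer $x_e$ on $\Omega$. Two opposite such directions have distinct maximizers. As the sphere is connected, they can be joined by a finite chain of such directions with steps at most $\e/R$. Hence there are $e,e'$ with $|e-e'|\le\e/R$ and $x_e\ne x_{e'}$.

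For large $\lambda$, let $m=(R/\lambda)^p$ and
\[
\mu=(1-m)\delta_0+m\delta_{\lambda e},\qquad\nu=(1-m)\delta_0+m\delta_{\lambda e'}.
\]
These measures belong to $\Mom_{p,R}$, and $W_p(\mu,\nu)\le R|e-e'|\le\e$. We have $T_\mu=\lambda e\one_A$, where $A$ minimizes $\int_Ag_\lambda\dd\rho$ among sets of $\rho$-mass $m$, and
\[
g_\lambda(x):=\lambda^{1-p}\big(h(x-\lambda e)-h(x)-h(\lambda e)\big)\xrightarrow[\lambda\to\infty]{}-\sca xe\quad\text{uniformly on }\Omega.
\]
Given a neighbourhood $U$ of $x_e$ in $\Omega$, there is thus a smaller one $U'$ such that $\sup_{U'}g_\lambda<\inf_{\Omega\setminus U}g_\lambda$ and $m<\rho(U')$ for all large $\lambda$. Then $\rho(A\setminus U)=0$, since otherwise trading $A\setminus U$ for a part of $U'\setminus A$ would lower the cost. In the same way $T_\nu=\lambda e'\one_{A'}$, with $A'$ shrinking to $x_{e'}$. For large $\lambda$ we get $\rho(A\cap A')=0$, so $\|T_\mu-T_\nu\|_{L^p(\rho)}^p=2m\lambda^p=2R^p$.

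(ii) For large $\lambda$, let $m=(R/(2\lambda))^q$, $y=\lambda e_1$ and $y'=\lambda(e_1+me_2)$. The measures $\mu=(1-m)\delta_0+m\delta_y$ and $\nu=(1-m)\delta_0+m\delta_{y'}$ belong to $\Mom_{q,R}$, and $W_1(\mu,\nu)\le\lambda m^2=C\lambda^{1-2q}$. For the quadratic cost, the set sent to the non-zero atom is cut out by a hyperplane orthogonal to that atom. Hence
\[
T_\mu=y\,\one_{\{x_1>1-m\}},\qquad T_\nu=y'\,\one_{\{x_1+mx_2>1-m/2\}}.
\]
The symmetric difference of these two sets has mass $m/4$, so $\|T_\mu-T_\nu\|_{L^2(\rho)}\ge\lambda\sqrt m/2\ge\lambda^{1-q/2}/C$. Letting $\lambda\to\infty$ rules out every exponent larger than $\frac{q-2}{2(2q-1)}=\alpha$.\qed

\section{Proofs for the sliced-Wasserstein embedding}

\subsection{Proof of Theorem \ref{t:sw}}
Let $\chi_\e$ be the centered Gaussian density on $\R^d$ with covariance $\e^2I_d$. The following smoothing lemma will serve again in Section \ref{s:kme}.

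\begin{lemma}\label{l:smooth}
Let $1\le p<q$, $\mu,\nu\in\Mom_{q,R}$ and $a,b,D\ge0$. Assume that
\[
\Big|\int f*\chi_\e\dd(\mu-\nu)\Big|\le L^a\e^{-b}D
\]
for all $L,\e>0$ and all $1$-Lipschitz functions $f$ vanishing outside $B(0,L)$. Then
\[
W_p(\mu,\nu)\le CD^{\frac{q-p}{p(a+(b+1)(q-1))}}.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be $1$-Lipschitz with $\varphi(0)=0$. Put $\ell(x)=(L-|x|)_+$ and $f=\max(-\ell,\min(\varphi,\ell))$. Then $f$ is $1$-Lipschitz, it vanishes outside $B(0,L)$, and $|\varphi(x)-f(x)|\le|x|\one_{|x|>L/2}$. Moreover $|f-f*\chi_\e|\le C\e$. Kantorovich--Rubinstein duality therefore gives
\[
W_1(\mu,\nu)\le C\big(L^{1-q}+\e+L^a\e^{-b}D\big).
\]
Take $L=\e^{-1/(q-1)}$ and $\e=D^{(q-1)/(a+(b+1)(q-1))}$, or let $\e\to0$ if $D=0$. The three terms are then equal to $\e$, and \eqref{e:interp} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sw}]
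The first inequality is Jensen's, and the second holds because projections are $1$-Lipschitz. For the third, Fourier inversion in polar coordinates gives
\[
\chi_1(x)=\int_{\Sph^{d-1}}k(\sca x\theta)\dd\theta,\qquad k(s)=c_d\int_\R e^{is\zeta}\,|\zeta|^{d-1}e^{-\zeta^2/2}\dd\zeta,
\]
for some $c_d>0$. The function $k$ is real and bounded. Since $|\zeta|^{d-1}e^{-\zeta^2/2}$ belongs to $H^1(\R)$, we have $(1+|s|)k\in L^2(\R)$, and so $k\in L^1(\R)$ by Cauchy--Schwarz. For $f$ as in Lemma \ref{l:smooth},
\[
f*\chi_\e(x)=\int_{\Sph^{d-1}}f_\theta(\sca x\theta)\dd\theta,\qquad f_\theta(s)=\e^{-d}\int_{\R^d}f(s\theta-y)\,k\Big(\frac{\sca y\theta}\e\Big)\dd y.
\]
The function $s\mapsto f(s\theta-y)$ is $1$-Lipschitz, and it vanishes unless $y$ lies in the cylinder of radius $L$ around $\R\theta$. Integrating over this cylinder gives $\Lip(f_\theta)\le C\e^{-d}L^{d-1}\e\|k\|_{L^1}$. Hence
\[
\Big|\int f*\chi_\e\dd(\mu-\nu)\Big|\le\int_{\Sph^{d-1}}\Lip(f_\theta)\,W_1(\mu_\theta,\nu_\theta)\dd\theta\le C\Big(\frac L\e\Big)^{d-1}SW_1(\mu,\nu).
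\]
It remains to apply Lemma \ref{l:smooth} with $a=b=d-1$.
\end{proof}

\subsection{Proof of Proposition \ref{p:sw}}
Let $N=p+2$ and $v_j=\cos(j\pi/N)e_1+\sin(j\pi/N)e_2$ for $j\in\mathbb Z/2N\mathbb Z$. Let $U$ be uniformly distributed on the $v_j$ with $j$ even, and $V$ on those with $j$ odd. We claim that
\begin{equation}\label{e:match}
\forall\theta\in\Sph^{d-1},\qquad\E\sca U\theta_+^p=\E\sca V\theta_+^p.
\end{equation}
Put $a_j=\sca{v_j}\theta$. Since $a_{j+N}=-a_j$ and $N$ has the parity of $p$, we have $a_j^p=(a_j)_+^p+(-1)^N(a_{j+N})_+^p$. Hence $2\sum_j(-1)^j(a_j)_+^p=\sum_j(-1)^ja_j^p$. The last sum is zero, because $j\mapsto a_j^p$ is a combination of the characters $e^{ijl\pi/N}$ with $|l|\le p<N$, and $(-1)^j$ is the character with $l=N$. This proves \eqref{e:match}.

Let $Z$ be independent of $U$ and $V$, with $\PP(Z>s)=\min(1,1/s)\one_{s<n}$ for $s>0$. Set $X=Z^{1/p}U$ and $Y=Z^{1/p}V$, with laws $\mu$ and $\nu$. Both have $p$-th moment $\E Z=1+\log n$. A point $x$ on a ray of even index is at distance at least $|x|\sin(\pi/N)$ from every ray of odd index. Therefore
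\[
W_p(\mu,\nu)\ge(1+\log n)^{1/p}\sin(\pi/N).
\]

We now show that $W_p(\mu_\theta,\nu_\theta)\le8$ for every $\theta$. For $b\in(0,1]$ and $s\geq1$ we have $\PP(bZ>s)=\frac bs\one_{s<bn}$, so
\[
\int_0^\infty\big|\PP(bZ>s)-b\,\PP(Z>s)\big|\dd s\le1+\int_{bn}^n\frac bs\dd s=1+b\log\frac1b\le2.
\]
The left side vanishes for $b=0$. Average this bound over $b=\sca U\theta_+^p$, and then over $b=\sca V\theta_+^p$. By \eqref{e:match}, the tail functions of $\sca X\theta_+^p$ and $\sca Y\theta_+^p$ are within $L^1$ distance $2$ of the same function. The $W_1$ distance between the laws of these two variables is thus at most $4$. If $Q$ and $Q'$ are the quantile functions of $\mu_\theta$ and $\nu_\theta$, this gives
\[
\int_0^1|Q_+-Q'_+|^p\le\int_0^1|(Q_+)^p-(Q'_+)^p|\le4.
\]
Replacing $\theta$ by $-\theta$ gives the same bound for the negative parts. So $W_p(\mu_\theta,\nu_\theta)=\|Q-Q'\|_{L^p}\le8$. We obtain $\mu_n$ and $\nu_n$ by dilating $\mu$ and $\nu$ by the factor $R(1+\log n)^{-1/p}$.\qed

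\section{Proofs for the kernel mean embedding}\label{s:kme}

The reproducing property gives
\begin{equation}\label{e:feature}
\|\kappa_\beta(x,\cdot)-\kappa_\beta(y,\cdot)\|_{\mathcal H_\beta}^2=\kappa_\beta(x,x)+\kappa_\beta(y,y)-2\kappa_\beta(x,y)=2|x-y|^{2\beta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:kme}]
For a $W_1$-optimal coupling $(X,Y)$, \eqref{e:feature} and Jensen's inequality give $\MMD_\beta(\mu,\nu)\le\sqrt2\,\E|X-Y|^\beta\le\sqrt2\,W_1(\mu,\nu)^\beta$.

For the reverse bound we may assume $d\ge2$, since viewing $\R$ as a line in $\R^2$ changes neither distance. By rotation invariance and scaling, there is $c>0$ such that $|x|^{2\beta}=c\int(1-\cos\sca x\zeta)|\zeta|^{-d-2\beta}\dd\zeta$. It follows that
\[
\kappa_\beta(x,y)=c\,\mathrm{Re}\int_{\R^d}(e^{-i\sca x\zeta}-1)(e^{i\sca y\zeta}-1)\frac{\mathrm d\zeta}{|\zeta|^{d+2\beta}}.
\]
By Cauchy--Schwarz, the integral of the modulus is at most $C|x|^\beta|y|^\beta$. We may therefore integrate in $x$ and $y$ against $\sigma=\mu-\nu$ and use Fubini's theorem. As $\sigma(\R^d)=0$, we get
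\[
\MMD_\beta(\mu,\nu)^2=c\int_{\R^d}\frac{|\hat\sigma(\zeta)|^2}{|\zeta|^{d+2\beta}}\dd\zeta.
\]
Let $b=d/2+\beta-1>0$, so that $|\zeta|^{d+2\beta}e^{-\e^2|\zeta|^2}\le C\e^{-2b}|\zeta|^2$. For $f$ as in Lemma \ref{l:smooth}, Fourier inversion, Cauchy--Schwarz and Plancherel's theorem give
\begin{align*}
\Big|\int f*\chi_\e\dd\sigma\Big|&\le C\,\MMD_\beta(\mu,\nu)\Big(\int|\hat f(\zeta)|^2|\zeta|^{d+2\beta}e^{-\e^2|\zeta|^2}\dd\zeta\Big)^{1/2}\\
&\le C\,\MMD_\beta(\mu,\nu)\,\e^{-b}\|\nabla f\|_{L^2}\le C\,\MMD_\beta(\mu,\nu)\,\e^{-b}L^{d/2}.
\end{align*}
Lemma \ref{l:smooth} with $a=d/2$ now gives the exponent $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:kme}]
Take $\mu_n=(1-n^{-p})\delta_0+n^{-p}\delta_{nRe_1}$. Its $p$-th moment is $R^p$, so $W_p(\mu_n,\delta_0)=R$. By \eqref{e:feature}, $\MMD_\beta(\mu_n,\delta_0)=\sqrt2\,R^\beta n^{\beta-p}$, which tends to $0$.
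\end{proof}

\end{document}
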